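\documentclass[pra,onecolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}
\title{Periodic ground states and the order of the stripe transition in one-dimensional spin-orbit-coupled quantum droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the bulk phases of a one-dimensional spin-orbit-coupled Bose-Bose liquid by minimizing its extended Gross--Pitaevskii energy over all wavefunctions. Under a mild condition on the spin interaction, we prove that a periodic stripe state is a ground state below a critical Raman coupling $\Omega_c$, that the zero-momentum state is one above it, and that a plane wave never is. Earlier variational and numerical work found a first-order transition. We show that this holds only on one side of a sharp threshold. For interaction ratios $-1<g_{\uparrow\downarrow}/g\le-0.9$, the transition is of first order if and only if $c_s<k_R+\sqrt{\Omega_c/2}$, where $c_s$ is the sound speed of the uncoupled liquid and $k_R$ is the recoil velocity. Otherwise it is continuous and the stripe period diverges. The threshold value of $c_s/k_R$ is independent of $g_{\uparrow\downarrow}/g$ and lies between $1.785$ and $1.834$. We also obtain $\Omega_c$ at weak spin-orbit coupling, including the exact leading correction due to compressibility.
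\end{abstract}
\maketitle

\section{Introduction}

Quantum fluctuations can bind a dilute Bose-Bose mixture into a liquid~\cite{petrov15,cabrera,semeghini}. In one dimension (1D), the Lee--Huang--Yang (LHY) energy provides the attraction, and a residual mean-field repulsion sets the density~\cite{petrov16}. Raman-induced spin-orbit (SO) coupling~\cite{lin} adds a competition among stripe (ST), plane-wave (PW), and zero-momentum (ZM) states. This competition is usually described by a superposition of two plane waves~\cite{li,martone}.

Self-bound stripes have been predicted in two~\cite{sachdeva} and three~\cite{sanchez,xiong} dimensions, and Ref.~\cite{sachdeva} found a first-order ST-ZM transition. Kaur \textit{et al.}~\cite{kaur} recently studied the 1D liquid. For $k_R=1$ and $g_{\uparrow\downarrow}=-0.9$ they found a direct first-order transition, at $\Omega_c=1.58$ with the two-wave ansatz and at $1.64$ numerically. Both of their bulk calculations assume periodicity. It remains to decide whether the unrestricted ground state is periodic, and whether the order of the transition persists at other couplings.

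The theory of incommensurate phases suggests that it need not. At fixed amplitude, a modulated state can disappear continuously through a dilute lattice of sine-Gordon kinks~\cite{dzyal,mcmillan}. Amplitude variations can make the kinks attract and the transition discontinuous~\cite{jacobs,schaub}. In Landau models and chiral magnets, asymptotic and numerical studies place the change of order where the kink tails begin to oscillate~\cite{schaub,masaki18,masaki20}. The physical mechanism in the present work is the same. An analysis of tails, however, does not exclude a short-period state that preempts the continuous transition.

In this work, we settle both questions for the full energy functional, allowing arbitrary complex spinors. We reduce the problem to a finite interval by reflection, an idea used for other 1D energies in Ref.~\cite{gll}. We then prove that the tail criterion is both necessary and sufficient. The main steps are a global lower bound on the energy, obtained by completing squares in the manner of Bogomolny~\cite{bogomolny}, and a monotonicity property of the nonlinear equations that sets in exactly at the threshold. No numerical simulation is used.

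Section~\ref{s2} defines the model and states the results. Section~\ref{s3} derives variational bounds. Section~\ref{s4} proves periodicity and treats the first-order regime, and Sec.~\ref{s5} treats the continuous regime. Section~\ref{s6} concludes.

\section{Methodology}\label{s2}

We set $\hbar$, the atomic mass, and the intracomponent coupling $g$ to unity. The energy of Ref.~\cite{kaur} is
\begin{equation}\label{E}
E=\int dx\Big[\tfrac12|(-i\partial_x-k_R\sigma_z)\Phi|^2+\tfrac{\Omega}{2}\Phi^\dagger\sigma_x\Phi+\tfrac12(n_\uparrow^2+n_\downarrow^2)+g_{\uparrow\downarrow}n_\uparrow n_\downarrow-\tfrac{2}{3\pi}n^{3/2}\Big],
\end{equation}
where $n_i=|\Phi_i|^2$, $n=n_\uparrow+n_\downarrow$, $|g_{\uparrow\downarrow}|<1$, and $k_R,\Omega>0$. Without SO coupling, the saturation density and sound speed are
\begin{equation}
n_0=\frac{16}{9\pi^2(1+g_{\uparrow\downarrow})^2},\qquad c_s=\frac{\sqrt2}{3\pi\sqrt{1+g_{\uparrow\downarrow}}}.
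\end{equation}
We put $\Phi=\sqrt{n_0}\,\psi$ and measure length in $1/k_R$ and energy in $E_R=k_R^2/2$. With $D=\partial_x-i\sigma_z$, $\rho=|\psi|$, and $s_i=\psi^\dagger\sigma_i\psi$, the energy density becomes
\begin{equation}
e=|D\psi|^2+ws_x+\lambda(\rho^4-2\rho^3)+Gs_z^2,
\end{equation}
where
\begin{equation}
w=\frac{\Omega}{k_R^2}\equiv\frac{\omega^2}{2},\qquad \lambda=\frac{4c_s^2}{k_R^2}\equiv\Lambda^2,\qquad G=\kappa\lambda,\qquad \kappa=\frac{1-g_{\uparrow\downarrow}}{1+g_{\uparrow\downarrow}}.
\end{equation}
We assume throughout that $G\ge8/7$. Since $G=(1-g_{\uparrow\downarrow})n_0/4E_R$, for an attractive mixture this follows from the condition $n_0\gg E_R$ under which Eq.~(\ref{E}) is used.

The ground-state energy is subadditive in the atom number. The energy per particle of an infinitely large droplet is therefore
\begin{equation}
\mu(w)=\inf_{0\ne\psi\in H^1(\mathbb R)}\frac{\int e\,dx}{\int\rho^2dx}.
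\end{equation}
The ZM state $\psi=e^{i\chi}(1,-1)^T/\sqrt2$ has energy per particle $\mu_0=1-w-\lambda$. For any $\tilde\mu$ we define $L_{\tilde\mu}=e-\tilde\mu\rho^2$ and $F_{\tilde\mu}=\int L_{\tilde\mu}dx$, and we write $L_0$ and $F_0$ when $\tilde\mu=\mu_0$.

Where neither component vanishes, we use
\begin{equation}
\psi=\frac{\rho e^{i\chi}}{\sqrt2}\begin{pmatrix}\sqrt{1+m}\,e^{i\phi}\\-\sqrt{1-m}\,e^{-i\phi}\end{pmatrix},\qquad m=\sin\theta,\quad t=\cos\theta,\quad r=\ln\rho,\quad p=\phi'.
\end{equation}
Then $s_x=-\rho^2t\cos2\phi$, $s_y=\rho^2t\sin2\phi$, and
\begin{equation}\label{L0}
\frac{L_0}{\rho^2}=r'^2+\frac{\theta'^2}{4}+u^2+t^2(p-1)^2-1+w(1-t\cos2\phi)+\lambda(1-\rho)^2+G\rho^2m^2.
\end{equation}
Here $u=\chi'+m(p-1)$, and $\rho^2u$ is the mass current. We shall prove three statements.

\textbf{(A) Phases.} There is a unique $w_c=\omega_c^2/2\in(\pi^2/8,2]$ such that the ZM state is a ground state exactly when $w\ge w_c$. For $w<w_c$, the energy $\mu$ is attained by a stationary state with periodic density and periodic, nonconstant spin density. No PW state attains $\mu$.

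\textbf{(B) Order of the transition.} There is a number $\Lambda_*\in(2+\pi/2,\,11/3]$, independent of all parameters, with the following properties. If $\Lambda<\Lambda_*$, then $d\mu/dw$ and $\langle\sigma_x\rangle$ jump at $w_c$, and the stripe period stays bounded. If $\Lambda\ge\Lambda_*$ and $g_{\uparrow\downarrow}\le-0.9$, neither quantity jumps and the period diverges. For $g_{\uparrow\downarrow}\le-0.9$, the condition $\Lambda<\Lambda_*$ is equivalent to
\begin{equation}\label{crit}
\Lambda<2+\omega_c,\qquad\text{that is,}\qquad c_s<k_R+\sqrt{\Omega_c/2}.
\end{equation}

\textbf{(C) Weak SO coupling.} For $g_{\uparrow\downarrow}\le-0.9$ and $k_R/c_s\to0$,
\begin{equation}\label{asym}
\Omega_c=\frac{\pi^2k_R^2}{8}\left[1+\Big(1-\frac{\pi^2}{12}\Big)\frac{k_R^2}{c_s^2}+O\Big(\frac{k_R^4}{c_s^4}\Big)\right].
\end{equation}

\section{Variational Analysis}\label{s3}

By a \emph{cell} we mean an $H^1$ spinor on a finite interval $[0,\ell]$ with $s_y=0$ at both ends. At an end $x_0$, the spinor is real up to a phase $e^{i\vartheta}$. It can thus be continued as $e^{2i\vartheta}\psi^*(2x_0-x)$. This reflection preserves $e$, $\rho$, $s_x$, and $s_z$, and reverses $s_y$. Repeating it gives a state whose densities have period $2\ell$. Truncating that state after many periods shows that
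\begin{equation}\label{cellpos}
F_\mu\ge0\quad\text{for every cell.}
\end{equation}
Compactly supported spinors are cells, so $\mu$ is also the infimum of the energy per particle over cells.

\subsection{Zero-momentum droplet}

The single-particle minimum is $\epsilon_{\min}=-w^2/4$ for $w\le2$ and $1-w$ for $w\ge2$. Since $\rho^4-2\rho^3\ge-\rho^2$, we have $\epsilon_{\min}-\lambda\le\mu\le\mu_0$, and so $\mu=\mu_0$ for $w\ge2$. For a fixed cell, the energy per particle minus $\mu_0$ is affine in $w$, with slope
\begin{equation}
\zeta=1+\langle\sigma_x\rangle\ge0.
\end{equation}
Hence $\mu-\mu_0$ is concave and nondecreasing. It vanishes exactly on a half-line $w\ge w_c$, with $w_c\le2$.

Near the ZM state, put $U=(r,\phi,\theta)$. For $u=0$ and $|U|\le\delta$, Eq.~(\ref{L0}) gives $L_0+2p=Q+O(\delta)(|U|^2+|U'|^2)$, with
\begin{equation}\label{Q}
Q=r'^2+p^2-4rp+\Lambda^2r^2+\omega^2\phi^2+\tfrac14\theta'^2+(G-1+\tfrac w2)\theta^2 .
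\end{equation}
On such a cell $\phi$ vanishes at both ends, so $\int p=0$ and $\int rp=-\int r'\phi$. Therefore
\[
2(\Lambda+\omega)\Big|\int rp\Big|\le\int(p^2+\Lambda^2r^2+r'^2+\omega^2\phi^2).
\]
If $\Lambda+\omega>2$, the form $\int Q$ is coercive, and every cell uniformly close to the ZM state has $F_0\ge0$.

\subsection{Finite-momentum droplets}

The balanced two-wave state of Ref.~\cite{li} has momenta $\pm k$, $s_z=0$, and $\rho^2\propto1+t\cos2kx$, where $t=\sqrt{1-k^2}$. Optimizing its mean density gives
\begin{equation}\label{two}
\mu\le t^2-wt-\lambda\eta(t),\qquad \eta(t)=\frac{\langle(1+t\cos x)^{3/2}\rangle^2}{1+t^2/2},
\end{equation}
where the average is over a period. All even binomial coefficients of the power $3/2$ are positive, so
\begin{equation}\label{eta}
\eta(t)\ge\frac{(1+3t^2/16+9t^4/1024)^2}{1+t^2/2}\ge\frac{(1+3t^2/16)^2}{1+t^2/2}\ge\frac{361}{384}.
\end{equation}
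The choice $t=w/2$ yields
\begin{equation}\label{bind}
\mu\le\epsilon_{\min}-\tfrac{361}{384}\lambda\qquad(w\le2).
\end{equation}
At $w_c$ this gives $(1-w_c/2)^2\le23\lambda/384<\lambda/16$. Thus $4-\omega_c^2<\Lambda$, which implies $\Lambda+\omega_c>2$. The ZM state is therefore still locally stable at the transition.

Next consider a point where $s_y=s_y'=0$. There $\rho=0$, $t=0$, or $p=0$. Dropping the other gradient terms and minimizing the interaction energy per particle over $\rho$, we obtain
\begin{equation}\label{unif}
e\ge\rho^2\mathcal E(t),\qquad \mathcal E(t)=t^2-wt-\frac{\lambda}{1+\kappa(1-t^2)}.
\end{equation}
Here $\mathcal E(t)$ is also the lowest energy of a uniform state with given $t$. Thus $\mathcal E\ge\mu$ and $\mathcal E(1)=\mu_0$, while PW states have $t<1$.

Suppose that $\mathcal E(t)=\mu$ for some $t<1$. Since $\mathcal E'(0)<0$, this minimum is interior, and $\mathcal E'(t)=0$ gives $G<[1+\kappa(1-t^2)]^2$. Comparison with Eq.~(\ref{two}) gives $1+\kappa(1-t^2)\le384/361$. Together these imply $G<8/7$, contrary to our assumption. This excludes the PW phase.

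Let $Z$ consist of the vacuum $\psi=0$ and, if $w\ge w_c$, the circle of ZM spinors. We have also shown that
\begin{equation}\label{wall}
s_y=s_y'=0\ \Longrightarrow\ L_\mu\ge0,\quad\text{with equality only if }\psi\in Z\text{ and }\psi'=0.
\end{equation}

\subsection{A single kink}

On $x\le0$, take $\theta=u=0$, $p=\omega\sin\phi$, $\phi(0)=\pi/2$, and $\rho=1+2\varepsilon p(1-p)$. The tail is exponentially small, so cells approximate this profile and its energy. Substitution gives
\begin{equation}
F_0=2\omega-\pi-(8\varepsilon-4\lambda\varepsilon^2)I(\omega)+O(\varepsilon^2+\lambda\varepsilon^3),
\end{equation}
where
\begin{equation}
I(\omega)=\int_0^{\pi/2}\omega\sin\phi\,(1-\omega\sin\phi)^2d\phi,\qquad I\Big(\frac\pi2\Big)=\frac\pi2\Big(1-\frac{\pi^2}{12}\Big).
\end{equation}
The case $\varepsilon=0$ is the classical sine-Gordon result~\cite{dzyal,mcmillan}. Small $\varepsilon>0$ proves $\omega_c>\pi/2$. The choice $\varepsilon=1/\lambda$ gives
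\begin{equation}\label{lower}
\omega_c\ge\frac\pi2+\frac{2I(\pi/2)}{\lambda}-O(\lambda^{-2}).
\end{equation}

\section{Periodic Droplets and the First-Order Transition}\label{s4}

\subsection{Shortest cells}

Call a cell \emph{primitive} at $\tilde\mu$ if $s_y>0$ in its interior, $F_{\tilde\mu}=0$, and no cell of equal or smaller length has $F_{\tilde\mu}<0$. A primitive cell at $\tilde\mu=\mu$ will be called a \emph{ground-state cell}.

Fix $w<w_c$. By Sec.~\ref{s3}, we may choose $\tilde\mu>\mu$ below both $\epsilon_{\min}$ and $\min\mathcal E$. We show that a primitive cell exists at every such $\tilde\mu$.

Nonzero cells with $F_{\tilde\mu}\le0$ exist by the definition of $\mu$. Each of them satisfies
\begin{equation}\label{apriori}
\int(|\psi'|^2+\rho^4)\le C\ell,\qquad \max\rho\ge\frac{\epsilon_{\min}-\tilde\mu}{2\lambda}.
\end{equation}
Here and below, $C$ denotes constants independent of the cell. The first bound follows from the quartic term. The second holds because, by reflection, the single-particle energy of a cell is at least $\epsilon_{\min}\int\rho^2$.

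The lengths of these cells cannot approach zero. Otherwise a subsequence of the spinors and their mean slopes would converge to a pair $(\psi,\psi')$ with $\psi\ne0$ and $s_y=s_y'=0$. Convexity in $\psi'$ would give $L_{\tilde\mu}\le0$ for this pair, contradicting Eq.~(\ref{unif}).

Weak compactness now gives a shortest nonzero cell with $F_{\tilde\mu}\le0$. No cell of equal or smaller length has $F_{\tilde\mu}<0$, since it could be compressed slightly. An interior zero of $s_y$ would split the shortest cell into two shorter cells with $F_{\tilde\mu}=0$, at least one of them nonzero. Hence the shortest cell, or its reflection, is primitive.

A primitive cell minimizes $F_{\tilde\mu}$ at its length, so it solves
\begin{equation}\label{GP}
D^2\psi=(w\sigma_x-\tilde\mu+2\lambda\rho^2-3\lambda\rho+2Gs_z\sigma_z)\psi.
\end{equation}
Choose the overall phase so that $\psi$ is real at a given end. Real variations there give $\mathrm{Re}\,\psi'=0$, and phase variations show that the conserved mass current vanishes. The reflected extension therefore solves Eq.~(\ref{GP}) on the whole line.

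Equation~(\ref{GP}) implies $\frac12(\rho^2)''\ge\rho^2(2\lambda\rho^2-3\lambda\rho-w-\tilde\mu)$. At a maximum, this bounds $\rho$ independently of $\ell$. The equation then bounds $\psi'$ and $\psi''$. Finally, the spin current $J=\mathrm{Im}\,\psi^\dagger\sigma_zD\psi$ obeys $J'=ws_y$, so
\begin{equation}\label{torque}
\int_0^\ell s_y\,dx\le C.
\end{equation}

\subsection{Bound on the cell length}\label{length}

Let $w\le w_c$. Consider primitive cells $\psi_j$ of lengths $\ell_j$ at parameters $(w_j,\tilde\mu_j)\to(w,\mu(w))$, with $\tilde\mu_j<\mu_0(w_j)$. We prove two claims.
\begin{enumerate}
\item[(i)] If a subsequence of $\ell_j$ is bounded, a ground-state cell exists at $w$.
\item[(ii)] The lengths are bounded if $w<w_c$, or if $w=w_c$ and $\Lambda<2+\omega_c$.
\end{enumerate}

The cells cannot lie uniformly close to the vacuum, by Eqs.~(\ref{bind}) and (\ref{apriori}). For $w=w_c$ they cannot lie uniformly close to the ZM state either, because they have $F_0<0$. Each cell thus contains a point at which $\psi_j$ is at least a fixed distance from $Z$. We translate this point to $x=0$. A subsequence converges locally in $C^1$ to a solution $\psi$ with $\psi(0)\notin Z$.

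For bounded lengths, Eq.~(\ref{wall}) rules out both $\ell_j\to0$ and $s_y\equiv0$ in the limit. The limit is therefore a cell with $F_\mu=0$ and $s_y\ge0$, $s_y\not\equiv0$. By Eq.~(\ref{cellpos}), any maximal interval on which $s_y>0$ is a ground-state cell. This proves (i).

For (ii), suppose that $\ell_j\to\infty$. The cells then converge to a line or half-line on which $s_y\ge0$. By Eq.~(\ref{torque}) and the derivative bounds, $s_y\to0$ at each infinite end.

Remove a segment $[x_1,x_2]$ of length at least one from $\psi_j$. Close the two remaining pieces with paths $P_1$ and $P_2$, each of length at most one, that join the cut ends to the set $s_y=0$. Both new cells are no longer than $\ell_j$, so they have $F_{\tilde\mu_j}\ge0$. Hence, for $\psi_j$ and for the limit $\psi$ at their respective chemical potentials,
\begin{equation}\label{cut}
F[x_1,x_2]\le F[P_1]+F[P_2].
\end{equation}
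In the eigenbasis of $\sigma_y$ one sees that a spinor lies within $\sqrt{|s_y|}$ of the set $s_y=0$. Straight paths thus give
\begin{equation}\label{cut2}
F[x_1,x_2]\le C\big[\sqrt{s_y(x_1)}+\sqrt{s_y(x_2)}\big].
\end{equation}
Any limit of translates of $\psi$ toward an infinite end has $s_y\equiv0$ and $F_\mu\le0$ on unit intervals. By Eq.~(\ref{wall}), it is a constant in $Z$. At each infinite end, $\psi$ therefore approaches either the ZM circle or the vacuum. We exclude these in turn.

\subsubsection*{Approach to the zero-momentum state}

This case requires $w=w_c$. Let $x_n$ tend to the infinite end, and put $\delta_n=|U(x_n)|+|U'(x_n)|$. Then $\delta_n\to0$, and $\delta_n>0$ by uniqueness for Eq.~(\ref{GP}). A subsequence of $U(x_n+x)/\delta_n$ converges to a nonzero solution $\hat U$ of the Euler--Lagrange equations of $Q$, with $\hat\phi\ge0$ on the whole line. In particular,
\begin{equation}
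\hat r''=\Lambda^2\hat r-2\hat\phi',\qquad \hat\phi''=\omega^2\hat\phi+2\hat r'.
\end{equation}
The four characteristic exponents are
\begin{equation}\label{expo}
\pm\tfrac12\sqrt{(\Lambda+\omega)^2-4}\pm\tfrac12\sqrt{(\Lambda-\omega)^2-4}.
\end{equation}
Since $|\Lambda-\omega_c|<2<\Lambda+\omega_c$, they are distinct and nonreal. Every nonzero $\hat\phi$ then changes sign. Hence $\hat\phi=\hat r=0$ and $\hat\theta\not\equiv0$.

Apply Eq.~(\ref{cut}) to $[x_n,x_n+1]$. For $P_{1,2}$ use paths of length $d\le1$ that bring $\phi$ linearly to zero at fixed $r$ and $\theta$, with $u=0$. The integrals of $p$ on the two sides are equal. Adding $2\int p$, dividing by $\delta_n^2$, and taking the limit gives
\[
\int_0^1\big[\tfrac14\hat\theta'^2+(G-1+\tfrac w2)\hat\theta^2\big]dx\le Cd.
\]
This is impossible for small $d$.

\subsubsection*{Approach to the vacuum}

Now $\psi\to0$ at every infinite end. We reflect it if it is defined on a half-line. Let $H_0(q)=(q-\sigma_z)^2+w\sigma_x$. The roots of $\det[H_0(q)-\mu]$ satisfy $q^2=1+\mu\pm\sqrt{4\mu+w^2}$. By Eq.~(\ref{bind}), they are simple and have the form $\pm q_0\pm i\nu$ with $q_0,\nu>0$. The standard asymptotics near a hyperbolic equilibrium~\cite{coddington} give
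\begin{equation}
\psi=b_+e^{(iq_0-\nu)x}+b_-e^{(-iq_0-\nu)x}+O(e^{-2\nu x}),\qquad(b_+,b_-)\ne0,
\end{equation}
as $x\to\infty$, and likewise for $\psi'$ and at $-\infty$. By Eq.~(\ref{cut2}), this finite droplet has $F_\mu[\psi]\le0$.

We show that two copies of it bind. Take $\Psi(x)=\psi(x)+e^{i\vartheta}\psi^*(2R-x)$, whose energy density is symmetric about $R$. On $x<R$, expand in the second term. By Eq.~(\ref{GP}), the first variation is a boundary term. The remaining cross terms are of order $(|\psi(x)|+|\psi(2R-x)|)\,|\psi(2R-x)|^2$. Thus
\begin{equation}
F_\mu[\Psi]=2F_\mu[\psi]+4\,\mathrm{Re}\big[e^{-i\vartheta}\psi^TD\psi(R)\big]+O(e^{-3\nu R}).
\end{equation}
Up to a vanishing error, $e^{2\nu R}\psi^TD\psi(R)$ is a trigonometric polynomial with frequencies $0$ and $\pm2q_0$. Its coefficients at $\pm2q_0$ are $\frac i2b_\pm^TH_0'(q)b_\pm$, evaluated at $q=\pm q_0+i\nu$.

If $b_\pm\ne0$, the adjugate of the symmetric matrix $H_0(q)-\mu$ is a nonzero multiple of $b_\pm b_\pm^T$. The coefficient is then a nonzero multiple of $\partial_q\det[H_0(q)-\mu]$, which does not vanish at a simple root. A suitable large $R$ and phase $\vartheta$ therefore give $F_\mu[\Psi]<0$. This contradicts the definition of $\mu$ and proves (ii).

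\subsection{Periodicity and the jump in polarization}\label{jump}

For $w<w_c$, let $\tilde\mu_j\downarrow\mu$. Claims (i) and (ii) give a ground-state cell, whose reflected extension is the required stripe state. This completes (A).

Now apply the claims to ground-state cells with $w_j\uparrow w_c$. If $\Lambda<2+\omega_c$, their lengths stay bounded and a ground-state cell exists at $w_c$ itself. It has $\zeta=\zeta_c>0$, because $s_y\not\equiv0$. Using it as a trial state gives
\begin{equation}
\mu(w)\le\mu_0(w)-\zeta_c(w_c-w)\qquad(w<w_c),
\end{equation}
whereas $\mu=\mu_0$ above $w_c$. Conversely, any periodic ground state at $w<w_c$ is a trial state at $w_c$, so its polarization obeys
\begin{equation}\label{slope}
0<\mu_0(w)-\mu(w)\le\zeta\,(w_c-w).
\end{equation}
Hence $\zeta\ge\zeta_c$, and the transition is of first order.

\section{Continuous Transition}\label{s5}

In Secs.~\ref{s5a}--\ref{s5c} we assume $\Lambda\ge2+\pi/2$ and $g_{\uparrow\downarrow}\le-0.9$. Then $\lambda>12.75$, $\kappa\ge19$, and $G>242$. We take $\pi/2\le\omega\le2$. Inside a primitive cell, $\rho>0$, $t>0$, and we may choose $0<\phi<\pi/2$.

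\subsection{Lower bound on the energy}\label{s5a}

Let $f=\rho^2(3-2\rho)$ for $\rho\le1$ and $f=1$ for $\rho\ge1$, and set $\tau=tf$. Given a function $h(\phi)$ with $h(0)=0$ and a constant $c\ge0$, define
\[
z=\omega\sin\phi,\qquad v=\frac{dh}{d\phi},\qquad y=1-v,\qquad M=\lambda-(6h+c)^2.
\]
Put $\tilde M=\lambda$ where $v\ge0$ and $\tilde M=M$ where $v<0$. Suppose that on $[0,\pi/2]$
\begin{subequations}\label{cond}
\begin{gather}
h\ge0,\qquad 6h+c\le3.2,\qquad |v|\le1,\qquad 4v^2<M,\label{ca}\\
y^2\le z^2(1-4v^2/\tilde M),\label{cb}\\
\lambda-36h^2\ge\tfrac{100}{9}v^2+\tfrac{80}{9}\max(-v,0)+\tfrac1{10}.\label{cc}
\end{gather}
\end{subequations}
We claim the pointwise bound
\begin{equation}\label{cal}
L_0\ge-2(\tau h)'+\frac c3|\tau'|\,\mathbf 1_{\{\rho\ge1/4\}}.
\end{equation}

To prove it, write $\xi=1-\rho$, $\xi_+=\max(\xi,0)$, and $a=f/\rho^2\le3$. The difference of the two sides is $L_0+2H\tau'+2\tau vp$, where $H=h\mp c/6$ for $\rho\ge1/4$ and $H=h$ otherwise. We have $\tau'/\rho^2=6t\xi_+r'-am\theta'$. Completing the squares in $r'$, $\theta'$, and $p$ bounds the difference below by $\rho^2\mathcal R(t)$, where
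\begin{equation}\label{Rt}
\mathcal R(t)=(1-t)(w-1)+t(z^2-1+2av)+\lambda\xi^2-a^2v^2-36\xi_+^2H^2+m^2(G\rho^2-BH^2).
\end{equation}
Here $B=4a^2-36\xi_+^2$ equals $4\rho(6-5\rho)$ for $\rho\le1$ and $4/\rho^4$ otherwise. By Eq.~(\ref{ca}), $BH^2\le\min(2.05,7\rho)$. There are three cases.

For $t=1$, we have $\mathcal R(1)=z^2+\lambda\xi^2-36\xi_+^2H^2-[y-(a-1)v]^2$. The number $a-1$ has the sign of $\xi$, and $|a-1|\le2|\xi|$. If $\xi v\ge0$, the last square is at most $y^2+4v^2\xi^2\le z^2+M\xi^2$. If $\xi v<0$, the Cauchy--Schwarz inequality and Eq.~(\ref{cb}) bound it by $z^2+\tilde M\xi^2$. In both cases $\mathcal R(1)\ge0$.

For $\rho\ge1/4$ and any $t$, we use $1-t\le m^2$ to obtain
\[
\mathcal R(t)-\mathcal R(1)=(1-t)(w\cos2\phi-2av)+m^2(G\rho^2-BH^2)\ge m^2\Big(\frac{G}{16}-10.05\Big)\ge0.
\]

For $\rho<1/4$, we have $1\le a\le10\xi/3\le40\xi^2/9$. Since $w>1$ and $z\ge y$, the first two terms of Eq.~(\ref{Rt}) sum to at least $-2a\max(-v,0)$. The last term is at least $-49/4G$. Equation~(\ref{cc}) then gives $\mathcal R\ge\xi^2/10-49/4G>0$. This proves Eq.~(\ref{cal}).

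\subsubsection*{Choice of $h$}

We take
\begin{equation}\label{hdef}
v=\begin{cases}(1-z)[1+\beta z(1-z)],&z\le1,\\ \alpha(1-z),&z\ge1.\end{cases}
\end{equation}
On the first branch, $y=z[1-\beta(1-z)^2]$ and $|v|\le(1+\beta/4)|1-z|$. Condition~(\ref{cb}) thus holds on the two branches if, respectively,
\begin{equation}\label{branch}
(2\beta-\beta^2)\tilde M\ge4\Big(1+\frac\beta4\Big)^2,\qquad M\ge T\equiv\frac{4\alpha^2z^2(z-1)}{(1-\alpha)(z+y)}.
\end{equation}
The function $T$ increases with $z$ and with $\alpha$. We set $\beta=1/5$, for which the first inequality reads $\lambda\ge12.25$. With $A=\arcsin(1/\omega)-\omega+\sqrt{\omega^2-1}$, integration gives
\begin{equation}
h_{\max}\le A+\frac{\beta}{12\sqrt{\omega^2-1}},\qquad h(\pi/2)=h_{\max}-\alpha\Big(A+\omega-\frac\pi2\Big).
\end{equation}

\emph{Choice 1:} $\omega=\pi/2$, $\alpha=3/4$, and $c=1.1$. Here $A=0.33067\ldots$, so $h_{\max}<0.34444$, $h(\pi/3)<0.293$, and $0<h(\pi/2)<0.0965$. For $\phi\le\pi/3$ on the second branch, $T<2.3$ and $M>2.7$. For $\phi\ge\pi/3$, $T<4.3$ and $M>4.5$.

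\emph{Choice 2:} $\omega=5/3$, $c=0$, and $\alpha$ fixed by $h(\pi/2)=0$. Here $A=0.31016\ldots$, so $h_{\max}<0.323$ and $\alpha<0.8$. Then $T<7.5$ and $M>8.9$.

It remains to check Eqs.~(\ref{ca}) and (\ref{cc}). In both choices $-0.534<v\le1$. If $v\le0.8$, then $4v^2<2.7<M$, and the right side of Eq.~(\ref{cc}) is below $8.1$ while the left side exceeds $8.4$. If $v\ge0.8$, then $z\le1/4$ and $h\le\phi<0.16$. In that case $M>8$, and the right side is below $11.3$ while the left side exceeds $11.8$.

\subsubsection*{Critical coupling}

Below $w_c$ there is a ground-state cell, and it has $F_0<0$. Choice 2 gives $F_0\ge0$ for every primitive cell at $\omega=5/3$. Therefore
\begin{equation}\label{upper}
\omega_c\le5/3.
\end{equation}

For large $\lambda$, use the first branch of Eq.~(\ref{hdef}) for all $z$, with $c=0$ and $\beta=2/(\lambda-8)$. Choose $\omega$ near $\pi/2$ so that $h(\pi/2)=\pi/2-\omega+\beta I(\omega)$ vanishes. Then $M\ge\lambda-5$, so the first inequality in Eq.~(\ref{branch}) holds, as do Eqs.~(\ref{ca}) and (\ref{cc}). Hence $\omega_c\le\pi/2+2I(\pi/2)/\lambda+O(\lambda^{-2})$. This matches Eq.~(\ref{lower}) and proves (C).

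\subsection{Density and polarization of the stripes}\label{s5b}

Consider a ground-state cell with $\pi/2\le\omega\le\omega_c$, so that $F_0\le0$. Since $L_0$ increases with $\omega$, Eq.~(\ref{cal}) holds with Choice 1.

At some interior point $L_0\le0$, which requires $\lambda\xi^2+G\rho^2m^2\le1$. There $\rho>0.719$ and $t>0.995$, so $\tau_{\max}>0.8$. If $\tau$ also fell to $3/8$, it would do so through a region where $\rho>1/4$. Integration of Eq.~(\ref{cal}) would then give
\[
F_0\ge-0.193\,\tau_{\max}+\frac{1.1}{3}\Big(\tau_{\max}-\frac38\Big)>0.
\]
Thus $\tau>3/8$ throughout the cell. Since $f\le1$ and $f\le9\rho/8$, it follows that
\begin{equation}\label{nonvan}
\rho>0.41,\qquad t>3/8,\qquad \rho t>1/3,\qquad |\xi|<8\rho t/3.
\end{equation}

At each end, $\phi$ equals $0$ or $\pi/2$. Unless $\phi(0)=0$ and $\phi(\ell)=\pi/2$, Eq.~(\ref{cal}) gives $F_0\ge(1.1/3-0.193)\int|\tau'|$. Consequently,
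\begin{equation}\label{wind}
\phi(0)=0,\quad\phi(\ell)=\pi/2\qquad\text{whenever $F_0<0$ or $\tau$ is nonconstant.}
\end{equation}

Now suppose that a ground-state cell exists at $w=w_c$. We show that it has $m\equiv0$. Define
\[
V=\omega^2\sin^2\phi+\lambda\xi^2,\qquad \Gamma=G\rho^2-1+\frac{w\cos2\phi}{1+t},
\]
so that $L_0=\rho^2(r'^2+\theta'^2/4+t^2p^2-2t^2p+V+\Gamma m^2)$. The cell minimizes $F_0$ among cells of all lengths. Stationarity under dilation sets the first integral of the equations to zero:
\begin{equation}\label{first}
r'^2+\theta'^2/4+t^2p^2=V+\Gamma m^2.
\end{equation}

Put $S=t\sqrt\Gamma$. Equations~(\ref{upper}) and (\ref{nonvan}) give $S^2\ge G\rho^2t^2-2.4>24.4$ and
\[
V\le\tfrac{25}{9}+\tfrac{64}{171}(S^2+2.4)<S^2-2S.
\]
In particular $V<t^2\Gamma$, so Eq.~(\ref{first}) yields $t^2|p|\le S$.

Form a new cell by setting $\theta=u=0$ and replacing $dx$ by $dx/t^2$, keeping the values of $\rho$ and $\phi$. Then
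\begin{equation}
F_0^{\rm old}-F_0^{\rm new}\ge\int\frac{\rho^2m^2}{t^2}\,(S^2-V+2t^2p)\,dx.
\end{equation}
The factor in parentheses is positive. Since $F_0^{\rm old}=0\le F_0^{\rm new}$, we conclude that $m\equiv0$.

\subsection{Absence of a critical stripe state}\label{s5c}

We now prove that no ground-state cell exists at $w_c$ if $\Lambda\ge2+\omega_c$. By the previous subsection, such a cell would have $m\equiv0$. Its equations, simplified with Eq.~(\ref{first}), are
\begin{subequations}\label{ode}
\begin{align}
r''&=\Lambda^2\rho(\rho-1)-2p(1-p),\label{odea}\\
p'&=2r'(1-p)+\omega^2\sin\phi\cos\phi,\label{odeb}
\end{align}
\end{subequations}
with $r'(0)=r'(\ell)=0$. The spin current $J=\rho^2(p-1)$ is strictly increasing.

Integrating $(\rho^2r')'=L_0+\lambda\rho^3(\rho-1)$ gives $\int\rho^3(\rho-1)=0$. The case $\rho\equiv1$ would make $p$, and hence $J$, constant. So $\rho$ takes values on both sides of $1$, and Eq.~(\ref{wind}) applies. Equation~(\ref{first}) gives $p(0)=\Lambda|\rho(0)-1|$. This is nonzero, since otherwise the initial data would be those of the ZM state.

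\subsubsection*{The case $\rho(0)>1$}

Define
\[
X=\Lambda(\rho-1)-p,\qquad Y=r'-\omega\sin\phi,\qquad K=\Lambda\rho-2+2p-\omega\cos\phi.
\]
Equations~(\ref{ode}) give the exact identities
\begin{equation}\label{cone}
X'=Kr'+\omega Y\cos\phi,\qquad Y'=Kp+\Lambda\rho X.
\end{equation}
The threshold enters here: if $\rho>1$ and $p\ge0$, then $K>\Lambda-2-\omega\ge0$.

Initially $X=Y=0$ and $Y'>0$, so $X$, $Y$, and $p$ are positive for small $x>0$. While they remain positive, $r'>0$, $\rho>1$, and $K>0$, so both $X$ and $Y$ increase. Nor can $p$ reach a first zero, because Eq.~(\ref{odeb}) would give $p'>0$ there. Thus $r'(\ell)\ge Y(\ell)>0$, contradicting the boundary condition.

\subsubsection*{The case $\rho(0)<1$}

Let $x_1$ be the first point where $\rho$ attains its maximum $\rho_1>1$. Equation~(\ref{odea}) gives $0<p(x_1)<1$. Since $J$ increases, $p<1$ on $[0,x_1]$. Let $x_2$ be the first point where $\rho$ attains its minimum $\rho_2<1$ over $[0,x_1]$. There Eq.~(\ref{odea}) forces $p(x_2)<0$, so $x_2>0$.

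Follow the curve $(\phi,\rho)$ for $0\le x\le x_1$ in the half-strip $\phi\ge0$, $\rho_2\le\rho\le\rho_1$. If its initial arc $0\le x\le x_2$ is simple, it joins the left side to the bottom and separates the lower left corner from the top. At $x_2$ the curve moves to the left, into the corner region. It must later meet the initial arc in order to reach the top. In either case the curve intersects itself, at some $x_a<x_b$.

The loop between $x_a$ and $x_b$ has $F_0\ge0$, because it can be repeated periodically. Deleting it leaves a cell with $F_0\le0$. That cell is a minimizer and is therefore $C^1$, which requires $J(x_a)=J(x_b)$. This contradicts the strict increase of $J$.

\subsection{The threshold}

Let $w_r(\lambda)=\omega_r^2/2$ be the critical coupling obtained when only cells with $s_z\equiv0$ are allowed. It does not depend on $G$. The kink of Sec.~\ref{s3} belongs to this class, so $\pi/2<\omega_r\le\omega_c$. Moreover, $w_r$ is a finite supremum of nonincreasing affine functions of $\lambda$, and is thus continuous and nonincreasing. We define $\Lambda_*$ as the unique solution of
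\begin{equation}
\Lambda_*=2+\omega_r(\Lambda_*^2).
\end{equation}
Then $\Lambda_*>2+\pi/2$, and Eq.~(\ref{upper}) gives $\Lambda_*\le11/3$.

If $\Lambda<\Lambda_*$, then $\Lambda<2+\omega_r\le2+\omega_c$. By Sec.~\ref{jump}, the transition is of first order for every $G\ge8/7$.

Let $\Lambda\ge\Lambda_*$ and $g_{\uparrow\downarrow}\le-0.9$. A ground-state cell at $w_c$ would have $s_z\equiv0$ by Sec.~\ref{s5b}. This would imply $\omega_r=\omega_c$ and so $\Lambda\ge2+\omega_c$, in which case Sec.~\ref{s5c} excludes the cell. Hence no such cell exists. Section~\ref{jump} then shows that $\Lambda\ge2+\omega_c$, which establishes the equivalence with Eq.~(\ref{crit}).

By claim (i), the lengths of ground-state cells diverge as $w\uparrow w_c$. By Eq.~(\ref{wind}), the relative phase $2\phi$ advances by $2\pi$ in each period $2\ell$. The stripe state thus becomes a dilute lattice of kinks.

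Finally, fix $\delta>0$. The set of points of these cells at which $\psi$ is at least $\delta$ from the ZM circle has bounded measure. Otherwise Eq.~(\ref{torque}) would provide unit intervals starting at such points on which $\int s_y\to0$. By Eqs.~(\ref{cut2}) and (\ref{wall}), the limit on these intervals would lie in $Z$. It cannot be the ZM state by construction, and it cannot be the vacuum by Eq.~(\ref{nonvan}).

Since $\ell\to\infty$, it follows that $\zeta\to0$, that is, $\langle\sigma_x\rangle\to-1$. Equation~(\ref{slope}) gives $\mu_0-\mu=o(w_c-w)$, so $\mu$ is differentiable at $w_c$. This completes (B).

\section{Summary and Conclusions}\label{s6}

We have derived the bulk phase sequence of the 1D SO-coupled liquid without restricting the wavefunction. For $G\ge8/7$, a periodic stripe ground state gives way directly to the ZM state. For $-1<g_{\uparrow\downarrow}\le-0.9$, the transition changes from first order to continuous exactly at $c_s=k_R+\sqrt{\Omega_c/2}$. At that point $1+\pi/4<c_s/k_R\le11/6$.

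The parameters of Ref.~\cite{kaur} correspond to $\lambda\simeq0.9006$ and $G\simeq17.1$, so their transition is indeed of first order. Equations~(\ref{two}) and (\ref{eta}) with $t=0.8$ give $\Omega_c>1.60$, which lies between their variational and numerical values. The same mixture has a first-order transition for $0.266\le k_R\le1$ but a continuous one for $k_R\le0.258$. The continuous regime has $n_0/E_R=2(\lambda+G)>500$, so it satisfies the condition under which the LHY term was adopted. The two-wave ansatz fails there: Eq.~(\ref{two}) would give $\Omega_c/k_R^2\to1$ as $k_R\to0$, whereas the exact limit is $\pi^2/8$.

These results concern the functional~(\ref{E}) for a large droplet at rest. They do not include quantum fluctuations beyond the local LHY term. For $g_{\uparrow\downarrow}>-0.9$ we have proved only the first-order half of the classification. We have not derived the rate at which the period diverges, nor treated the finite and traveling droplets of Ref.~\cite{kaur}.

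\begin{thebibliography}{99}
\bibitem{petrov15} D. S. Petrov, Phys. Rev. Lett. \textbf{115}, 155302 (2015).
\bibitem{cabrera} C. R. Cabrera \textit{et al.}, Science \textbf{359}, 301 (2018).
\bibitem{semeghini} G. Semeghini \textit{et al.}, Phys. Rev. Lett. \textbf{120}, 235301 (2018).
\bibitem{petrov16} D. S. Petrov and G. E. Astrakharchik, Phys. Rev. Lett. \textbf{117}, 100401 (2016).
\bibitem{lin} Y.-J. Lin, K. Jim\'enez-Garc\'ia, and I. B. Spielman, Nature \textbf{471}, 83 (2011).
\bibitem{li} Y. Li, L. P. Pitaevskii, and S. Stringari, Phys. Rev. Lett. \textbf{108}, 225301 (2012).
\bibitem{martone} G. I. Martone and S. Stringari, arXiv:2608.10722.
\bibitem{sachdeva} R. Sachdeva, M. Nilsson Tengstrand, and S. M. Reimann, Phys. Rev. A \textbf{102}, 043304 (2020).
\bibitem{sanchez} J. S\'anchez-Baena, J. Boronat, and F. Mazzanti, Phys. Rev. A \textbf{102}, 053308 (2020).
\bibitem{xiong} Y. Xiong and L. Yin, Chin. Phys. Lett. \textbf{38}, 070301 (2021).
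\bibitem{kaur} H. Kaur, Ritu, Rajat, K. Suthar, and S. Gautam, arXiv:2610.39361.
\bibitem{dzyal} I. E. Dzyaloshinskii, Sov. Phys. JETP \textbf{20}, 665 (1965).
\bibitem{mcmillan} W. L. McMillan, Phys. Rev. B \textbf{14}, 1496 (1976).
\bibitem{jacobs} A. E. Jacobs and M. B. Walker, Phys. Rev. B \textbf{21}, 4132 (1980).
\bibitem{schaub} B. Schaub and D. Mukamel, Phys. Rev. B \textbf{32}, 6385 (1985).
\bibitem{masaki18} Y. Masaki, R. Aoki, Y. Togawa, and Y. Kato, Phys. Rev. B \textbf{98}, 100402 (2018).
\bibitem{masaki20} Y. Masaki, Phys. Rev. B \textbf{101}, 214424 (2020).
\bibitem{gll} A. Giuliani, J. L. Lebowitz, and E. H. Lieb, Commun. Math. Phys. \textbf{286}, 163 (2009).
\bibitem{bogomolny} E. B. Bogomolny, Sov. J. Nucl. Phys. \textbf{24}, 449 (1976).
\bibitem{coddington} E. A. Coddington and N. Levinson, \textit{Theory of Ordinary Differential Equations} (McGraw-Hill, New York, 1955), Chap.~13.
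\end{thebibliography}
\end{document}
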